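\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A characterization of maximal regularity for systems]{A characterization of maximal regularity for parabolic systems with measurable dependence on time}
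\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for weighted maximal $L^p(L^q)$-regularity of systems of order $2m$, in divergence or non-divergence form, with coefficients that are measurable in time and VMO in space. No ellipticity is assumed and the weight in time is arbitrary. The condition is a weighted exponential stability estimate for the evolution family of the principal symbol.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{eq:intro}
u'(t,x)+(\lambda+A(t))u(t,x)=f(t,x),\qquad t\in\R,\ x\in\R^d,
\end{equation}
where $A$ is a differential operator of order $2m$ in divergence or non-divergence form. Its coefficients are bounded $N\times N$ matrices, and the leading ones are measurable in time and of vanishing mean oscillation (VMO) in space. We ask when \eqref{eq:intro} has maximal regularity in $L^p(\R,v;L^q(\R^d,w))$ for large $\lambda$.

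Theorem \ref{thm:main} answers this for all $p,q\in(1,\infty)$, every weight $v$ and every local Muckenhoupt weight $w$. Average the principal symbol at frequency $\xi$ over a cube of side $1/|\xi|$, and let $V(t,s)$ be the evolution family of the resulting ordinary differential equation. Then maximal regularity holds if and only if, uniformly for large $\xi$ and with $\tau=|\xi|^{-2m}$,
\[
\|V(t,s)\|\Big(\frac1\tau\int_t^{t+\tau}v\Big)^{1/p}\Big(\frac1\tau\int_{s-\tau}^s v^{1-p'}\Big)^{1/p'}\le Me^{-\kappa(t-s)/\tau},\qquad s\le t.
\]
For $v\in A_p$ this is uniform exponential stability, which identifies the optimal ellipticity condition. For Legendre--Hadamard systems it is a local form of Sawyer's one-sided condition, which identifies the optimal class of weights in time. In general the two aspects cannot be separated: a weight can restore maximal regularity to a system that lacks it. The unweighted theory is therefore unavailable in the proof, and we use instead a class of weights adapted to $V$.

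Gallarati and Veraar \cite{GVsys}, building on \cite{GV}, proved maximal regularity for $v\in A_p$ and $w\in A_q$ under the Legendre--Hadamard condition, for coefficients uniformly continuous in space. With the same ellipticity and weights, Dong and Kim \cite{DK18} allowed small mean oscillation in space, in the sense of Krylov \cite{Kry07}. This is the strongest earlier result known to us, and for the norms considered here Theorem \ref{thm:main} contains it. Some spatial assumption is needed even for $d=N=1$, see \cite{Kry16}. Under Petrovskii's condition on the eigenvalues of the symbol, there are results for coefficients that are independent of time \cite{HHH}, VMO in all variables \cite{PS}, or H\"older continuous \cite{GM}; see also \cite[Section 11]{DK11}. One-sided weights were used for autonomous problems by Chill and Kr\'ol \cite{CK}, and quasi-decreasing weights for scalar $x$-independent symbols in $L^2$ by Choi and Kim \cite{ChoiKim}. For autonomous operators maximal regularity was characterized by Weis \cite{Weis}, and the lack of a counterpart for measurable dependence on time is pointed out in \cite{GVsys}. Theorem \ref{thm:main} supplies one for differential systems.

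Several ideas are borrowed. Reading well-posedness off the equation for the Fourier modes goes back to Petrovskii \cite{Pet}, and the link between $L^p$-estimates and exponential stability is classical \cite{Datko}. Treating measurable time dependence through $\ell^s$-bounded integral operators and extrapolation is the method of \cite{GLV,GV}. We also use power bumps as in \cite{Perez}, a dyadic form of the comparison of area and Carleson functionals in \cite{CMS}, and interpolation of smallness between weighted spaces as in \cite{HL}.

Section \ref{sec:main} contains the assumptions, the results and an example. The weighted theory for evolution families is developed in Section \ref{sec:evol}. In Section \ref{sec:proofs} we prove the characterization and apply it to the initial value problem.

\section{Assumptions and main results}\label{sec:main}

\subsection{Weights}
Throughout, $p,q\in(1,\infty)$, and $\av{g}_E$ is the average of $g$ over $E$. A \emph{time weight} is an a.e.\ positive function $v$ on $\R$ such that $v$ and $\sigma=v^{1-p'}$ are locally integrable. For $\tau>0$ and $s\le t$ put
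\[
\nu_\tau(t,s)=\nu^v_\tau(t,s)=\av{v}_{(t,t+\tau)}^{1/p}\av{\sigma}_{(s-\tau,s)}^{1/p'}.
\]
Sawyer's class $A_p^-$ is defined by $[v]_{A_p^-}:=\sup_{t,\tau}\nu_\tau(t,t)<\infty$. It contains $A_p$ and all decreasing weights. We write $v\in A^-_{p,\loc}$ if the supremum over $t\in\R$ and $\tau\le\tau_0$ is finite for some $\tau_0>0$. H\"older's inequality on $(r,r+\tau)$ gives
\begin{equation}\label{eq:chain}
\nu_\tau(t,s)\le\nu_\tau(t,r+\tau)\,\nu_\tau(r,s),\qquad s\le r\le t-\tau,
\end{equation}
and enlarging both intervals gives
\begin{equation}\label{eq:lin}
\nu_\tau(t,s)\le[v]_{A_p^-}\big(1+(t-s)/\tau\big).
\end{equation}
A weight $w$ on $\R^d$ belongs to $A_{q,\loc}$ if $[w]_{\loc}:=\sup_J\av{w}_J\av{w^{1-q'}}_J^{q-1}<\infty$, where $J$ runs over the cubes of side at most $1$. Any other bound on the side gives the same class \cite{Ry}.

Let $\M$ be the Hardy--Littlewood maximal operator. Let $\M^-g(t)=\sup_{\tau>0}\av{|g|}_{(t-\tau,t)}$, and let $\M^+$ be its mirror image. We use the following known facts. Their constants depend on a weight only through an upper bound for its characteristic.
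\begin{enumerate}[(W1)]
\item If $v\in A_p^-$, then $\M^-$ is bounded on $L^p(v)$, $\M^+$ is bounded on $L^{p'}(\sigma)$, and $v^{1+\eps}\in A_p^-$ for some $\eps>0$ \cite{Saw,MOT,MT}.
\item If $w\in A_{q,\loc}$, then on each unit cube $w$ coincides with an $A_q$-weight, and $\int e^{-b|x|}w\,dx<\infty$ for some $b$ \cite[Lemmas 1.1 and 1.4]{Ry}.
\item If $w\in A_q$, then $w^{1+\eps}\in A_q$ for some $\eps>0$, $w$ satisfies a reverse H\"older inequality, and $\M$ is bounded on $L^q(w;\ell^2)$. Moreover, the Mihlin and Littlewood--Paley theorems hold in $L^q(w)$ \cite{GR,Kurtz}, and hence for Hilbert space valued functions.
\end{enumerate}

\begin{lemma}\label{lem:shift}
For $\mu\ge0$ let $v_\mu(t)=e^{-p\mu t}v(t)$. Then
\begin{equation}\label{eq:shift}
e^{-\mu(t-s+2\tau)}\nu^v_\tau(t,s)\le\nu_\tau^{v_\mu}(t,s)\le e^{-\mu(t-s)}\nu_\tau^v(t,s).
\end{equation}
If $M\ge1$, $\nu^v_\tau(t,t)\le M$ for all $t$ and all $\tau\le\tau_0$, and $e^{\mu\tau_0}\ge2M$, then $[v_\mu]_{A_p^-}\le4M$.
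\end{lemma}
\begin{proof}
The bounds \eqref{eq:shift} are immediate, and they settle the case $\tau\le\tau_0$. By \eqref{eq:chain}, $\nu^v_{\tau_0}(s+n\tau_0,s)\le M^{n+1}$. For $\tau>\tau_0$, cover $(t,t+\tau)$ and $(t-\tau,t)$ by intervals of length $\tau_0$, starting from $t$. This gives $\nu^{v_\mu}_\tau(t,t)\le\sum_{i,j\ge0}e^{-\mu(i+j)\tau_0}M^{i+j+1}\le4M$.
\end{proof}

\subsection{Parabolicity}
Fix integers $k\ge0$ and $l\ge1$ with $k+l=2m$, let $D=-i\nabla$, and consider
\[
A(t)u=\sum_{|\alpha|\le k,\,|\beta|\le l}D^\alpha\big(a_{\alpha\beta}(t,\cdot)D^\beta u\big).
\]
Thus $k=0$ is the non-divergence form and $k=m$ is the divergence form. The functions $a_{\alpha\beta}:\R^{1+d}\to\C^{N\times N}$ are measurable, and we always assume $\sum\|a_{\alpha\beta}(t,x)\|\le K$ for some $K\ge1$. A sum $\sum'$ runs over $|\alpha|=k$, $|\beta|=l$ only. For a cube $J\subset\R^d$ and $\zeta\in\C^d$ put
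\[
a^J_{\alpha\beta}(t)=\av{a_{\alpha\beta}(t,\cdot)}_J,\qquad
A_J(t,\zeta)={\sum}'a^J_{\alpha\beta}(t)\zeta^{\alpha+\beta},\qquad
e_J={\sum}'\|a_{\alpha\beta}-a^J_{\alpha\beta}\|.
\]
Let $\omega(R)$ be the supremum of $\av{e_J}_{I\times J}$ over all cubes $J$ of side $r\le R$ and all intervals $I$ of length $r^{2m}$. Our regularity assumption is
\begin{enumerate}
\item[\textbf{(C)}] $\omega(R)\to0$ as $R\downarrow0$.
\end{enumerate}
Suppose $J\subset\tilde J$ have sides $r$ and $\tilde r\le Lr$. Since $\av{e_J}_{\tilde J}\le(1+L^d)\av{e_{\tilde J}}_{\tilde J}$, we have
\begin{equation}\label{eq:osc}
\av{e_J}_{I\times\tilde J}\le C_L\,\omega(\tilde r)\qquad\text{whenever }|I|\ge(\tilde r/L)^{2m}.
\end{equation}

Let $V_{J,\zeta}(t,s)$, $s,t\in\R$, be the evolution family of $y'+A_J(t,\zeta)y=0$ in $\C^N$. It is entire in $\zeta$, and $\|V_{J,\zeta}(t,s)\|\le\exp(K|\zeta|^{2m}|t-s|)$.

\begin{definition}\label{def:par}
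The operator $A$ is \emph{$(p,v)$-parabolic} if there are $M\ge1$ and $\kappa,\rho>0$ such that
\begin{equation}\label{eq:par}
\|V_{J,\xi}(t,s)\|\,\nu_\tau(t,s)\le Me^{-\kappa(t-s)/\tau},\qquad s\le t,
\end{equation}
whenever $J$ is a cube of side $r\le\rho$, $\xi\in\R^d$, $|\xi|=1/r$ and $\tau=r^{2m}$. It is \emph{parabolic} if this holds with $v=1$, in which case $\nu_\tau=1$.
\end{definition}

The Legendre--Hadamard condition $\mathrm{Re}\,(y,\sum'a_{\alpha\beta}\xi^{\alpha+\beta}y)\ge\kappa|\xi|^{2m}|y|^2$ passes to averages. It therefore implies parabolicity with $M=1$.

\subsection{$L^p(L^q)$-theory}
Let $X_0=L^q(\R^d,w;\C^N)$, $X_1=W^{l,q}(\R^d,w;\C^N)$ and $\varrho=\lambda^{1/(2m)}$. For $u\in L^p(\R,v;X_1)$ and a family $f=(f_\alpha)_{|\alpha|\le k}$ in $L^p(\R,v;X_0)$ put
\[
\|u\|_{l,\lambda}=\sum_{|\beta|\le l}\varrho^{l-|\beta|}\|D^\beta u\|_{L^p(\R,v;X_0)},\qquad
\|f\|_{-k,\lambda}=\sum_{|\alpha|\le k}\varrho^{|\alpha|-k}\|f_\alpha\|_{L^p(\R,v;X_0)}.
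\]
We say that $A$ has \emph{maximal regularity} if there are $\lambda_0\ge1$ and $C$ with the following property. For every $\lambda\ge\lambda_0$ and every such $f$, the equation
\begin{equation}\label{eq:pde}
\cL_\lambda u:=u'+(\lambda+A)u=\sum_{|\alpha|\le k}D^\alpha f_\alpha
\end{equation}
has a unique distributional solution $u\in L^p(\R,v;X_1)$, and
\begin{equation}\label{eq:MR}
\|u\|_{l,\lambda}\le C\|f\|_{-k,\lambda}.
\end{equation}
For $k=0$ the equation then also gives $\|u'\|_{L^p(\R,v;X_0)}\le C'\|f_0\|_{L^p(\R,v;X_0)}$.

\begin{theorem}[Characterization]\label{thm:main}
Let $p,q\in(1,\infty)$, let $v$ be any time weight and let $w\in A_{q,\loc}$. Under condition (C) the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $A$ has maximal regularity.
\item There are $C,\rho>0$ such that
\[
|\xi|^{2m}\|y\|_{L^p(-\infty,T,v)}\le C\|y'+A_J(\cdot,\xi)y\|_{L^p(-\infty,T,v)}
\]
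for all cubes $J$ of side $r\le\rho$, all $|\xi|=1/r$, all $T\in\R$, and all locally absolutely continuous $y:\R\to\C^N$ that vanish near $-\infty$.
\item $A$ is $(p,v)$-parabolic.
\end{enumerate}
For {\rm(iii)$\Rightarrow$(i)} it suffices, in place of (C), that $\omega(R)\le\gamma_0$ for some $R>0$. Here $\gamma_0>0$ and the constant in \eqref{eq:MR} depend only on $d,m,p,q,K,M,\kappa$ and $[w]_\loc$, and $\lambda_0$ depends in addition on $\rho$ and $R$. None of them depends on $N$.
\end{theorem}

In particular, maximal regularity depends neither on $q$, nor on $w$, nor on the choice between divergence and non-divergence form.

\begin{corollary}\label{cor:main}
Assume (C) and let $w\in A_{q,\loc}$.
\begin{enumerate}[\rm(1)]
\item If $v\in A_p$, then $A$ has maximal regularity if and only if $A$ is parabolic.
\item If $A$ is parabolic, for instance elliptic in the sense of Legendre--Hadamard, then $A$ has maximal regularity if and only if $v\in A^-_{p,\loc}$.
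\end{enumerate}
\end{corollary}

The assumption on $w$ cannot be weakened for the heat equation, at least among weights of exponential growth (Proposition \ref{prop:heat}). We do not know whether it is necessary for each individual operator $A$.

\begin{example}
The following is a variant of the rotating matrices of Markus and Yamabe \cite{MY}. Let $d=m=1$, $N=2$ and $A(t)=a(t)D^2$, where
\[
a(t)=e^{\theta(t)\Omega}Be^{-\theta(t)\Omega},\qquad
B=\begin{pmatrix}1&5\\0&1\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The only eigenvalue of $a(t)$ is $1$. Where $\theta$ is smooth, $z=e^{-\theta\Omega}y$ solves $z'+(\xi^2B+\theta'\Omega)z=0$. Differentiating $|z_1|^2+25|z_2|^2$ gives
\begin{equation}\label{eq:ex}
\|V_{J,\xi}(t,s)\|\le5\exp\Big(-\tfrac12\xi^2(t-s)+5\int_s^t|\theta'|\Big).
\end{equation}

(a) Let $\theta(t)=t^3$, and fix $n>0$. Take $\xi^2=3s^2$ and let $s\to\infty$. Then $\|V_{J,\xi}(s+n\xi^{-2},s)\|\to\|e^{-n(B+\Omega)}\|\ge e^n$, because $-1$ is an eigenvalue of $B+\Omega$. So Petrovskii's condition holds, but maximal regularity fails for every $v\in A_p$.

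(b) For the same operator let $v(t)=e^{-5pt^3}$. Then $\nu_\tau(t,s)\le e^{-5(t^3-s^3)}$, and \eqref{eq:ex} shows that maximal regularity holds.

(c) Let $\theta$ take an arbitrary constant value on $(-\infty,0)$ and on each interval $(2^n,2^{n+1})$, $n\in\Z$. With $\tau=\xi^{-2}$, the set $(s,t)\setminus(0,\tau)$ meets at most $3+\log_2(1+(t-s)/\tau)$ of these intervals. Hence $A$ is parabolic by \eqref{eq:ex}. Choose the values dense modulo $\pi$, with jumps of a fixed size accumulating at $0$. Then $a$ is not VMO in time, and by (a) the Legendre--Hadamard condition fails for every scalar product on $\C^2$.
\end{example}

\section{Weighted estimates for evolution families}\label{sec:evol}

\subsection{Maximal operators and extrapolation}
Let $c=(c_\tau)$ be a family of positive functions on $\{s\le t\}$, indexed by a set of numbers $\tau>0$. Assume that
\begin{equation}\label{eq:gauge}
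c_\tau(t,t)=1,\qquad c_\tau(t,s)\le e^{K_1(|t-t'|+|s-s'|)/\tau}c_\tau(t',s').
\end{equation}
We write $v\in A_p^-(c)$, with constants $(M,\kappa)$, if
\[
[v]_{A_p^-}\le M\qquad\text{and}\qquad c_\tau(t,s)\nu_\tau(t,s)\le Me^{-\kappa(t-s)/\tau}\quad\text{for all }\tau\text{ and }s\le t.
\]
In this subsection constants depend only on $p,q,K_1,M,\kappa$. To a triple $(\tau,s,t)$ we attach
\[
I=(s-\tau,s),\qquad I'=(t,t+\tau),\qquad \vartheta=e^{\kappa(t-s)/(2\tau)}c_\tau(t,s).
\]
Taking suprema over all triples, define
\[
\cN^-g=\sup\vartheta\av{|g|}_I\one_{I'},\qquad \cN^+g=\sup\vartheta\av{|g|}_{I'}\one_I.
\]

\begin{lemma}\label{lem:max}
If $v\in A_p^-(c)$, then $\cN^-$ is bounded on $L^p(v)$ and $\cN^+$ is bounded on $L^{p'}(\sigma)$.
\end{lemma}
\begin{proof}
Reversing time exchanges the two assertions, so we prove the first. Let $\cN_ng$ be the supremum of $c_\tau(t,s)\av{|g|}_I\one_{I'}$ over the triples with $n\le(t-s)/\tau<n+1$. Then $\cN^-\le\sum_{n\ge0}e^{\kappa(n+1)/2}\cN_n$, and
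\begin{equation}\label{eq:crude}
\cN_ng\le(n+3)e^{K_1(n+1)}\M^-g.
\end{equation}
This handles $n=0$, so let $n\ge1$. Take $\eps$ from (W1). Since $v^{1+\eps}\in A_p^-$, H\"older's inequality gives
\[
\av{\sigma^{1+\eps}}_I^{1/(p'(1+\eps))}\le C\av{v}_{(s,s+\tau)}^{-1/p}\le C\av{\sigma}_{(s,s+\tau)}^{1/p'}.
\]
Define $p_1<p$ by $p_1'=(1+\eps)p'$, and put $h=(\M(|g|^{p_1}v^{p_1/p}))^{1/p_1}$. Then $\|h\|_{L^p}\le C\|g\|_{L^p(v)}$. By H\"older's inequality and \eqref{eq:gauge},
\begin{align*}
c_\tau(t,s)\av{|g|}_I&\le C(n+3)\,c_\tau(t,s+\tau)\av{\sigma}_{(s,s+\tau)}^{1/p'}\inf_{I'}h\\
&\le C(n+3)e^{-\kappa n}\av{v}_{I'}^{-1/p}\inf_{I'}h.
\end{align*}
Thus $\{\cN_ng>\mu\}$ is a union of open intervals $I'$ with
\[
\mu^p\int_{I'}v\le C(n+3)^pe^{-\kappa np}\int_{I'}h^p.
\]
Each compact subset is covered by finitely many of them with overlap at most two. So $\cN_n$ is of weak type $(p,p)$ with respect to $v$, with constant $C(n+3)e^{-\kappa n}$.

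From $v^{1+\eps}\in A_p^-$ we also get $v\in A^-_{p_0}$, where $p_0'-1=(1+\eps)(p'-1)$, so that $p_0<p$. By \eqref{eq:crude}, $\cN_n$ has norm at most $C(n+3)e^{K_1n}$ on $L^{p_0}(v)$ and on $L^\infty$. Interpolate each of these bounds with the weak type bound, using the Marcinkiewicz theorem. For fixed $p_-<p<p_+$ close enough to $p$, the norm of $\cN_n$ on $L^{p_\pm}(v)$ is then at most $C(n+3)e^{-3\kappa n/4}$. A second interpolation gives the same bound on $L^p(v)$, and we can sum over $n$.
\end{proof}

Define the positive operators
\[
P_\tau g(t)=\av{g}_{(t-\tau,t)},\qquad T_\tau g(t)=\frac1\tau\int_{-\infty}^tc_\tau(t,s)g(s)\,ds.
\]
Fubini's theorem and \eqref{eq:gauge} give
\begin{equation}\label{eq:TP}
T_\tau g\le e^{K_1}(P_\tau g+T_\tau P_\tau g),\qquad g\ge0.
\end{equation}

\begin{lemma}\label{lem:l2}
For any sequence $(\tau_j)$, the map $(g_j)\mapsto(P_{\tau_j}g_j)$ is bounded on $L^p(v;\ell^2)$ if $v\in A_p^-$. The map $(g_j)\mapsto(T_{\tau_j}g_j)$ is bounded on $L^p(v;\ell^2)$ if $v\in A_p^-(c)$.
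\end{lemma}
\begin{proof}
Split $(-\infty,t)$ into the intervals $(t-(n+1)\tau,t-n\tau)$. For $n=0$ use $\M^-$, and for $n\ge1$ use the triple $(\tau,t-n\tau,t-\tau/2)$ and \eqref{eq:gauge}. Summing a geometric series gives $|T_\tau g|\le C(\M^-g+\cN^-g)$. In the same way the adjoint satisfies $|T_\tau^*g|\le C(\M^+g+\cN^+g)$. By (W1) and Lemma \ref{lem:max}, the first estimate gives boundedness on $L^p(v;\ell^\infty)$, and the second gives boundedness on $L^p(v;\ell^1)$ by duality. Now interpolate. For $P_\tau$ only $\M^\pm$ are needed.
\end{proof}

\begin{lemma}[Extrapolation]\label{lem:extra}
Let $v\in A_p^-(c)$ with constants $(M,\kappa)$. There is $M'$ with the following property. Let $0\le\phi,\psi\in L^p(v)$. Suppose that $\|\phi\|_{L^q(\tilde v)}\le C_0\|\psi\|_{L^q(\tilde v)}$ for every $\tilde v\in A_q^-(c)$ with constants $(M',\kappa/2)$ for which both norms are finite. Then $\|\phi\|_{L^p(v)}\le8C_0\|\psi\|_{L^p(v)}$.
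\end{lemma}
\begin{proof}
We use the algorithm of Rubio de Francia. Let $b_1>\|\phi\|_{L^p(v)}$ and $b_2>\|\psi\|_{L^p(v)}$. Choose a strictly positive $g\ge\phi/b_1+\psi/b_2$ with $\|g\|_{L^p(v)}\le2$, and let $h>0$ satisfy $\|h\|_{L^{p'}(\sigma)}\le1$. Put $\mathcal S^\pm=\M^\pm+\cN^\pm$, and let $\Lambda$ bound the norms of $\mathcal S^-$ on $L^p(v)$ and of $\mathcal S^+$ on $L^{p'}(\sigma)$. Set
\[
G=\sum_{n\ge0}(2\Lambda)^{-n}(\mathcal S^-)^ng,\qquad H=\sum_{n\ge0}(2\Lambda)^{-n}(\mathcal S^+)^nh,\qquad\tilde v=G^{1-q}H.
\]
Then $\mathcal S^-G\le2\Lambda G$, $\mathcal S^+H\le2\Lambda H$, $\int GH\le8$ and $\tilde v^{1-q'}=GH^{1-q'}$. For each triple we have $\vartheta\av{G}_I\le2\Lambda G$ a.e.\ on $I'$ and $\vartheta\av{H}_{I'}\le2\Lambda H$ a.e.\ on $I$. Hence
\[
\av{\tilde v}_{I'}^{1/q}\av{\tilde v^{1-q'}}_I^{1/q'}
\le\Big(\frac{2\Lambda}{\vartheta\av{G}_I}\Big)^{1/q'}\av{H}_{I'}^{1/q}\Big(\frac{2\Lambda}{\vartheta\av{H}_{I'}}\Big)^{1/q}\av{G}_I^{1/q'}=\frac{2\Lambda}\vartheta.
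\]
Using $\M^\pm$ instead, the same computation applies to adjacent intervals of any common length, with $\vartheta=1/2$. So $\tilde v\in A_q^-(c)$ with constants $(4\Lambda,\kappa/2)$. Since $\phi\le b_1G$ and $\psi\le b_2G$, we have $\|\phi\|_{L^q(\tilde v)}<\infty$ and $\|\psi\|_{L^q(\tilde v)}\le8^{1/q}b_2$. Therefore
\[
\int\phi h\le\int\phi H\le\|\phi\|_{L^q(\tilde v)}\Big(\int GH\Big)^{1/q'}\le8C_0b_2.
\]
Take the supremum over $h$ and the infimum over $b_2$.
\end{proof}

\subsection{Perturbation of the symbol}
From now on $\tau_j=2^{-2mj}$, and $\mathcal D_j$ is the set of dyadic cubes of side $2^{-j}$ in $\R^d$. For $\eta\in(0,1]$ define
\begin{equation}\label{eq:cj}
c_{\tau_j}(t,s)=\sup\|V_{J,\zeta}(t,s)\|,
\end{equation}
where the supremum is over $J\in\mathcal D_j$ and over the $\zeta\in\C^d$ within distance $\eta2^j$ of $\{\xi\in\R^d:2^{j-2}\le|\xi|\le2^{j+2}\}$. These functions satisfy \eqref{eq:gauge} with $K_1=5^{2m}K$.

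\begin{lemma}\label{lem:pert}
Assume \eqref{eq:par} and $[v]_{A_p^-}\le M$. There are $\eta,\gamma_1,M_1,\kappa_1>0$, depending only on $d,m,K,M,\kappa$, with the following property. If $2^{2-j_1}\le\rho$ and $\omega(2^{2-j_1})\le\gamma_1$, then $v\in A_p^-(c)$ with constants $(M_1,\kappa_1)$ for $c=(c_{\tau_j})_{j\ge j_1}$.
\end{lemma}
\begin{proof}
Let $j\ge j_1$, $\tau=\tau_j$, $J\in\mathcal D_j$, $2^{j-2}\le|\xi|\le2^{j+2}$ and $|\zeta-\xi|\le\eta2^j$. Let $J'$ be the cube of side $1/|\xi|$ concentric with $J$. Cover $(t,t+\tau)$ and $(s-\tau,s)$ by a bounded number of intervals of length $|\xi|^{-2m}$, starting from $t$ and from $s$. Then \eqref{eq:par} gives
\[
\|V_{J',\xi}(t,s)\|\nu_\tau(t,s)\le C\exp(-4^{-2m}\kappa(t-s)/\tau).
\]
Fix $n\ge1$ so large that the right-hand side is at most $e^{-K_1}/4$ when $t=s+n\tau$. For this $t$, Duhamel's formula and \eqref{eq:osc} yield
\[
\|V_{J,\zeta}(t,s)-V_{J',\xi}(t,s)\|\le e^{K_1n}\int_s^t\|A_J(\cdot,\zeta)-A_{J'}(\cdot,\xi)\|\le Cne^{K_1n}(\eta+\gamma_1).
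\]
Put $\Theta(t,s)=\|V_{J,\zeta}(t,s)\|\nu_\tau(t,s)$. In view of \eqref{eq:lin}, for small $\eta$ and $\gamma_1$ we obtain $\Theta(s+n\tau,s)\le e^{-K_1}/2$ for all $s$. By \eqref{eq:chain},
\[
\Theta(t,s)\le e^{K_1}\Theta(t,s+(n+1)\tau)\,\Theta(s+n\tau,s)\le\tfrac12\Theta(t,s+(n+1)\tau)
\]
whenever $t\ge s+(n+1)\tau$. For $t-s\le(n+1)\tau$, $\Theta(t,s)$ is bounded by \eqref{eq:lin}. Iteration gives the exponential decay.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofs}

Replacing $v$ by $v_\mu$ does not affect the validity of (i), (ii) or (iii). For (iii) this is \eqref{eq:shift}. For (i) and (ii), multiply the unknown by $e^{\mu t}$; this changes the equation by a zero order term of size $\mu$, which is harmless when $\lambda$ or $|\xi|$ is large.

Let $\F$ be the space of distributions $\sum_{|\alpha|\le k}D^\alpha f_\alpha$ with $f_\alpha\in L^p(\R,v;X_0)$, with the quotient norm. Let $\E=\{u\in L^p(\R,v;X_1):u'\in\F\}$. Both are Banach spaces, and $\cL_\lambda:\E\to\F$ is bounded.

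\subsection{A commutator estimate}
Let $S_j$ be the Fourier multiplier in $x$ with symbol $\varphi(2^{-j}\xi)$, where $\varphi$ is smooth, $\varphi=1$ for $|\xi|\le1$ and $\varphi=0$ for $|\xi|\ge2$. Put $\Delta_j=S_j-S_{j-1}$, $P_j=P_{\tau_j}$, $T_j=T_{\tau_j}$ and $\Phi_j(x)=2^{jd}(1+2^j|x|)^{-d-1}$. Convolutions are taken in $x$. By (W3), the square function
\[
\mathcal Gg=\Big(\sum_j(\Phi_j*|\Delta_jg|)^2\Big)^{1/2}
\]
is bounded on $L^q(w)$ for $w\in A_q$. For a leading coefficient $a=a_{\alpha\beta}$ define
\[
E_jg(t,x)=E_j^ag(t,x)=\big(\Phi_j*|\Delta_j[(a-a^J)g]|\big)(t,x),\qquad x\in J\in\mathcal D_j.
\]
We write $L^q(vw)$ for the space on $\R^{1+d}$ with the weight $v(t)w(x)$.

\begin{lemma}\label{lem:comm}
Let $v\in A_q^-$, $w\in A_q$ and $\eps>0$. There are $\gamma,L>0$, depending only on $\eps,d,m,q,K$ and bounds for the characteristics of $v$ and $w$, such that $\omega(L2^{-j_0})\le\gamma$ implies
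\[
\|(P_jE_jg)_{j>j_0}\|_{L^q(vw;\ell^2)}\le\eps\|g\|_{L^q(vw)}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to unweighted $L^4$.} We have $E_jg\le\Phi_j*|\Delta_j(ag)|+K\Phi_j*|\Delta_jg|$. By Lemma \ref{lem:l2}, Fubini's theorem and the bound for $\mathcal G$, the estimate holds with some constant in place of $\eps$, for all $q$, $v$, $w$ and $j_0$. The quantity $\|(P_jE_jg(t,x))_j\|_{\ell^2}$ is the norm of
\[
\big(\Delta_j[(a-a^J)g](t-\theta\tau_j,x-2^{-j}z)\big)_{j,\theta,z}\in\ell^2\big(L^1((0,1)\times\R^d,\Phi_0(z)\,d\theta\,dz;\C^N)\big),
\]
which depends linearly on $g$. So we may interpolate. By the Riesz--Thorin theorem, smallness on $L^4$ implies smallness on $L^q$. Stein--Weiss interpolation between $L^q$ and $L^q((vw)^{1+\eps'})$, with $\eps'$ from (W1) and (W3), then gives smallness on $L^q(vw)$.

\emph{Step 2: a Carleson functional.} Consider boxes $Q=I\times J$, where $j>j_0$, $J\in\mathcal D_j$ and $I$ is a dyadic interval of length $\tau_j$. Any two boxes are nested or disjoint. Put $I^*=I\cup(I-\tau_j)$ and $b_Q=\av{E_jg}_{I^*\times J}$. Since $\Phi_j$ is essentially constant at scale $2^{-j}$, we have $P_jE_jg\le Cb_Q$ on $Q$. Let $F=\sum b_Q^2\one_Q$, summed over a finite family of boxes, and let
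\[
\mathcal C=\sup_{Q_0}\frac{\one_{Q_0}}{|Q_0|}\sum_{Q\subset Q_0}b_Q^2|Q|.
\]
Then $\int F^2\le2\sum_{Q_0}b_{Q_0}^2\sum_{Q\subset Q_0}b_Q^2|Q|\le2\int F\mathcal C$, where the sums run over the finite family. Hence $\|F\|_2\le2\|\mathcal C\|_2$, and it suffices to make $\|\mathcal C\|_2$ small compared with $\|g\|_4^2$.

\emph{Step 3: the local estimate.} Fix $Q_0=I_0\times J_0$ with $J_0\in\mathcal D_i$. By Jensen's inequality,
\[
\sum_{Q\subset Q_0}b_Q^2|Q|\le\int_{I_0^*\times J_0}\sum_{j\ge i}(E_jg)^2.
\]
Let $L\ge3$, let $\tilde J=LJ_0$ be the concentric dilate, and put $b=a-a^{J_0}$. Then $a-a^J=b-b^J$. For $x\in J_0$ and $j\ge i$ we therefore have, with $\M$ acting in $x$,
\[
E_jg\le\Phi_j*|\Delta_j(\one_{\tilde J}bg)|+\Phi_j*|\Delta_j(\one_{\tilde J^c}bg)|+C\M(\one_{J_0}\|b\|)\,\Phi_j*|\Delta_jg|.
\]
Since $\Phi_j*\Phi_j\le C\Phi_j$, the second term is at most $C\Phi_j*(\one_{\tilde J^c}|g|)\le C2^{i-j}L^{-1}\M g$. For the first term we use Plancherel's theorem. This gives
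\begin{align*}
\sum_{Q\subset Q_0}b_Q^2|Q|\le{}& C\int_{I_0^*\times\tilde J}\|b\|^2|g|^2\\
&+C\int_{I_0^*\times J_0}\Big(L^{-2}(\M g)^2+\M(\one_{J_0}\|b\|)^2(\mathcal Gg)^2\Big).
\end{align*}
By \eqref{eq:osc} and $\|b\|\le2K$ we have $\int_{I_0^*\times\tilde J}\|b\|^6\le C_L\gamma|Q_0|$. The same bound follows for the integral of $\M(\one_{J_0}\|b\|)^6$ over $I_0^*\times J_0$. Put $h=\M g+\mathcal Gg$, and let $\M_{\rm s}$ be the strong maximal operator on $\R\times\R^d$. H\"older's inequality with exponents $3$ and $3/2$ yields
\[
\mathcal C\le(CL^{-2}+C_L\gamma^{1/3})\,(\M_{\rm s}(h^3))^{2/3}.
\]
As $\M_{\rm s}$ is bounded on $L^{4/3}$, we get $\|\mathcal C\|_2\le(CL^{-2}+C_L\gamma^{1/3})\|g\|_4^2$. Choose first $L$ and then $\gamma$.
\end{proof}

\subsection{Sufficiency}

\begin{proposition}\label{prop:apriori}
Let $c=(c_{\tau_j})_{j\ge j_1}$ be given by \eqref{eq:cj}. Let $p=q$, let $v\in A_q^-(c)$ with constants $(M,\kappa)$, and let $w\in A_{q,\loc}$. There are $\gamma_0$ and $C$, depending only on $d,m,q,K,\eta,M,\kappa,[w]_\loc$, with the following property. If $\omega(R)\le\gamma_0$, then \eqref{eq:MR} holds for all solutions $u\in L^q(\R,v;X_1)$ of \eqref{eq:pde} and all $\lambda\ge\lambda_0$. Here $\lambda_0$ depends on the same parameters and on $R$ and $j_1$.
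\end{proposition}
\begin{proof}
In Steps 1--3 we assume that $w\in A_q$ and that $A$ has only leading terms. We write $\|\cdot\|$ for the norm of $L^q(vw)$ and put $U=\sum_{|\beta|=l}\|D^\beta u\|$.

\emph{Step 1: low frequencies.} Apply $S_j$ to \eqref{eq:pde}, where $2^j\le2\varrho$, and solve $y'+\lambda y=g$ in time. There is no contribution from $-\infty$, because $\M^-y<\infty$ a.e.\ for $y\in L^q(v)$. Thus $\lambda|y|\le C\M^-g$, and we obtain
\begin{equation}\label{eq:low}
\lambda\|S_ju\|\le C\varrho^k\|f\|_{-k,\lambda}+C2^{jk}U.
\end{equation}
By (W3), $\|D^\beta S_ju\|\le C2^{j|\beta|}\|S_ju\|$ and $\|D^\beta(u-S_ju)\|\le C2^{j(|\beta|-l)}U$ for $|\beta|\le l$. Taking $\varrho<2^j\le2\varrho$, we find
\begin{equation}\label{eq:red}
\|u\|_{l,\lambda}\le C\|f\|_{-k,\lambda}+CU.
\end{equation}
It remains to estimate $U$. Let $\delta\in(0,1)$, to be chosen below, and define $j_0$ by $2^{j_0}\le\delta\varrho<2^{j_0+1}$. For large $\lambda$ we have $j_0\ge j_1$. By \eqref{eq:low} and the Littlewood--Paley inequality,
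\begin{equation}\label{eq:split}
U\le C\|f\|_{-k,\lambda}+C\delta^{2m}U+C\|(2^{jl}\Delta_ju)_{j>j_0}\|_{L^q(vw;\ell^2)}.
\end{equation}

\emph{Step 2: a pointwise bound at high frequencies.} Let $j>j_0$ and $J\in\mathcal D_j$. The function $z=\Delta_ju$ is locally absolutely continuous with values in $X_0$, and
\[
z'+(\lambda+A_J(t,D))z=g:=\sum_{|\alpha|\le k}D^\alpha\Delta_jf_\alpha-{\sum}'D^\alpha\Delta_j\big[(a_{\alpha\beta}-a^J_{\alpha\beta})D^\beta u\big].
\]
Let $\tilde\varphi$ be smooth, supported in $\frac14\le|\xi|\le4$ and equal to $1$ on $\frac12\le|\xi|\le2$. Let $\mathcal V(t,s)$ be the multiplier with symbol $e^{-\lambda(t-s)}V_{J,\xi}(t,s)\tilde\varphi(2^{-j}\xi)$. By \eqref{eq:cj} and Cauchy's estimates,
\[
\|\partial_\xi^{\alpha'} V_{J,\xi}(t,s)\|\le C_{\alpha'} 2^{-j|\alpha'|}c_{\tau_j}(t,s)
\]
on the support of this symbol. So the kernel of $D^\alpha\mathcal V(t,s)$ has norm at most $C2^{j|\alpha|}c_{\tau_j}(t,s)\Phi_j$. Differentiating $s\mapsto\mathcal V(t,s)z(s)$ gives
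\[
z(t)=\mathcal V(t,s)z(s)+\int_s^t\mathcal V(t,s')g(s')\,ds'.
\]
The first term has $X_0$-norm at most $Cc_{\tau_j}(t,s)\|z(s)\|_{X_0}$. By Lemma \ref{lem:l2}, this is integrable over $s<t$ for a.e.\ $t$, so it tends to zero along a sequence $s\to-\infty$. We use the resulting formula at points $x\in J$. Since $k+l=2m$, we obtain a.e.\ on $\R^{1+d}$
\[
2^{jl}|\Delta_ju|\le C\sum_{|\alpha|\le k}2^{j(|\alpha|-k)}T_j(\Phi_j*|\Delta_jf_\alpha|)+C{\sum}'T_jE_j^{a_{\alpha\beta}}D^\beta u.
\]

\emph{Step 3: summation.} For $j>j_0$ we have $2^{j(|\alpha|-k)}\le\delta^{-k}\varrho^{|\alpha|-k}$. To the first sum apply Lemma \ref{lem:l2} and the bound for $\mathcal G$. To the second apply \eqref{eq:TP} and Lemmas \ref{lem:l2} and \ref{lem:comm}. If $\gamma_0\le\gamma$ and $L2^{-j_0}\le R$, then \eqref{eq:split} becomes
\[
U\le C\delta^{-k}\|f\|_{-k,\lambda}+C(\delta^{2m}+\eps)U,
\]
with $C$ independent of $\delta$ and $\eps$. Fix $\delta$ and $\eps$ so that the last term can be absorbed. The condition $L2^{-j_0}\le R$ holds for large $\lambda$, and \eqref{eq:red} gives \eqref{eq:MR}.

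\emph{Step 4: local weights and lower order terms.} Take a smooth partition of unity $\chi_n=\chi(\cdot-n)$, $n\in\frac12\Z^d$, subordinate to unit cubes. By (W2) we may apply Steps 1--3 to $\chi_nu$ and the leading part of $A$. By the Leibniz rule, the right-hand side of the equation for $\chi_nu$ consists of two kinds of terms. The first are $D^{\alpha'}(\psi f_\alpha)$ with $\alpha'\le\alpha$. The second are $D^\alpha(\psi D^\beta u)$ with $|\alpha|\le k$, $|\beta|\le l$ and $|\alpha|+|\beta|<2m$. In both cases $\psi$ is bounded and supported in the cube. Summing $q$-th powers over $n$ gives
\[
\|u\|_{l,\lambda}\le C\|f\|_{-k,\lambda}+C\varrho^{-1}\|u\|_{l,\lambda},
\]
and the last term is absorbed for large $\lambda$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(i)}]
\emph{Step 1: the estimate.} Taking $t=s$ in \eqref{eq:par} gives $\nu_\tau(t,t)\le M$ for $\tau\le\rho^{2m}$. By Lemma \ref{lem:shift} we may assume $[v]_{A_p^-}\le4M$, while \eqref{eq:par} keeps its constants. If $\gamma_0$ is small, Lemma \ref{lem:pert} gives $v\in A_p^-(c)$ for some $j_1=j_1(\rho,R)$. Let $u\in L^p(\R,v;X_1)$ solve \eqref{eq:pde}, and put
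\[
\phi(t)=\sum_{|\beta|\le l}\varrho^{l-|\beta|}\|D^\beta u(t)\|_{X_0},\qquad
\psi(t)=\sum_{|\alpha|\le k}\varrho^{|\alpha|-k}\|f_\alpha(t)\|_{X_0}.
\]
Proposition \ref{prop:apriori} verifies the hypothesis of Lemma \ref{lem:extra}, with $\gamma_0$ and $\lambda_0$ independent of $\tilde v$. This proves \eqref{eq:MR}, and hence uniqueness.

\emph{Step 2: existence.} Let $\mu_0=K+1$. Join $A$ to $A_0=\mu_0(-\Delta)^m$ by the paths
\[
A+\mu(-\Delta)^m\quad(0\le\mu\le\mu_0)\qquad\text{and}\qquad\theta A+A_0\quad(0\le\theta\le1).
\]
On the first path $V_{J,\xi}(t,s)$ is multiplied by $e^{-\mu(t-s)/\tau}$. On the second its norm is at most $e^{-(t-s)/\tau}$, and \eqref{eq:lin} applies. So \eqref{eq:par} holds uniformly along both paths, and $\omega$ does not increase. After adjusting $\gamma_0$ and $\lambda_0$, Step 1 holds uniformly as well. By the method of continuity, it suffices to show that $\partial_t+\lambda+A_0:\E\to\F$ is onto.

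Its range is closed by Step 1, and $C_c^\infty(\R^{1+d};\C^N)$ is dense in $\F$. For a right-hand side in this class, define $u$ by the Fourier transform in $x$ and Duhamel's formula. We have $\mathrm{Re}\,(\zeta\cdot\zeta)^m\ge-C|\mathrm{Im}\,\zeta|^{2m}$. Shifting the contour therefore gives, for some $t_0$,
\[
|D^\beta u(t,x)|\le C_\beta\one_{t>t_0}e^{-t-b|x|},
\]
provided $\lambda\ge1+C\mu_0b^{2m}$. Take $b$ from (W2). Since $v\in A_p^-$, the integral $\int_{t_0}^tv$ grows at most polynomially. Thus $u\in\E$.
\end{proof}

\subsection{Necessity}

\begin{lemma}[Causality]\label{lem:causal}
Let $w$ and $w^{1-q'}$ be locally integrable, and let $A$ have maximal regularity. Let $\lambda>\lambda_0$ and $T\in\R$. If $f=0$ for $t<T$, then the solution of \eqref{eq:pde} vanishes for $t<T$. Consequently, \eqref{eq:MR} holds with both norms restricted to $(-\infty,T)$.
\end{lemma}
\begin{proof}
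For real $\theta$ we have $\cL_{z+i\theta}=e^{-i\theta t}\cL_ze^{i\theta t}$. So $\cL_z:\E\to\F$ is invertible for $\mathrm{Re}\,z>\lambda_0$, with holomorphic inverse. By density we may assume that $F=\sum D^\alpha f_\alpha$ has compact support in $\{t\ge T\}$. Let $g$ be a test function supported in $\{t<T\}$. With the bilinear pairing, the function
\[
z\mapsto\big(\cL_z^{-1}(e^{-(z-\lambda)t}F),\,e^{(z-\lambda)t}g\big)
\]
is holomorphic and constant on vertical lines, hence constant. It tends to zero as $z\to+\infty$, by \eqref{eq:MR} and the position of the supports. Taking $z=\lambda$ proves the first claim. For the second, apply the first to $\one_{t>T}f$.
\end{proof}

In the next two proofs, $\|\cdot\|_T$ is the norm of $L^p(-\infty,T,v)$ and $y$ is as in (ii). We may assume $\|y'\|_T<\infty$, and we may cut off $y$ after time $T$.

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)}]
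\emph{Step 1: the weight.} Apply Lemma \ref{lem:causal} to $u=y(t)\chi(x)$, with a fixed nonzero $\chi\in C_c^\infty(\R^d)$. This gives $\lambda\|y\|_T\le C\|y'+\lambda y\|_T+C\varrho^k\|y\|_T$. Since $k<2m$, the last term is absorbed for large $\lambda$. Let $\tau=1/\lambda$, $I=(t-\tau,t)$ and $T=t+\tau$, and let $y$ solve $y'+\lambda y=\sigma\one_Iy_0$ with $|y_0|=1$. On $(t,t+\tau)$ we have $|y|\ge e^{-2}\int_I\sigma$. Since $\sigma^pv=\sigma$, it follows that $\nu_\tau(t,t)\le C$. By Lemma \ref{lem:shift} we may now assume $v\in A_p^-$.

\emph{Step 2: wave packets.} Let $\delta\in(0,1)$ and $L=\delta^{-2}$. Let $J$ have side $r\le\delta^2$, and let $|\xi|=1/r$, $\tau=r^{2m}$ and $\lambda=\delta/\tau$. For small $r$ we have $\lambda>\lambda_0$. Put $\tilde J=LJ$. Take $\chi\in C_c^\infty(\tilde J)$ with $\chi=1$ on $\frac12\tilde J$ and $|D^\beta\chi|\le C(Lr)^{-|\beta|}$, and set $\phi=\chi e^{i\xi\cdot x}$. Then
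\[
|D^\beta\phi-\xi^\beta\phi|\le CL^{-1}r^{-|\beta|}\one_{\tilde J},\qquad|\beta|\le2m.
\]
Choose $n$ with $|\xi_n|\ge|\xi|/\sqrt d$. For $u=y\phi$ and $g=y'+A_J(\cdot,\xi)y$ we have
\[
\cL_\lambda u=D_n^k\big[\xi_n^{-k}(g+\lambda y)\phi\big]+{\sum}'D^\alpha\big[(a_{\alpha\beta}-a^J_{\alpha\beta})D^\beta u\big]+h+A_{\rm low}u.
\]
Here $A_{\rm low}$ is the lower order part of $A$, and $|h|\le CL^{-1}(|g|+|y|/\tau)\one_{\tilde J}$. Define
\[
b(t)=\Big(\frac1{w(\tilde J)}\int_{\tilde J}e_J(t,x)^qw(x)\,dx\Big)^{1/q}\le2K.
\]
We apply Lemma \ref{lem:causal}, counting $h$ as part of $f_0$ and keeping only $D_n^lu$ on $\frac12\tilde J$ on the left. Note that $w(\tilde J)\le Cw(\frac12\tilde J)$, and that $\varrho^{|\alpha|-k}\le\delta^{-1}r^{k-|\alpha|}$. After division by $r^{-l}w(\tilde J)^{1/q}$ we find
\[
\|y\|_T\le C\tau\|g+\lambda y\|_T+C\|by\|_T+\frac C{\delta L}(\tau\|g\|_T+\|y\|_T)+\frac{Cr}\delta\|y\|_T,
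\]
with $C$ independent of $\delta$. For a small fixed $\delta$ this gives
\begin{equation}\label{eq:packet}
\|y\|_T\le C\tau\|g\|_T+C\|by\|_T.
\end{equation}

\emph{Step 3: the oscillation term.} By the reverse H\"older inequality for $w$, we have $b(t)\le C\av{e_J(t,\cdot)}_{\tilde J}^\theta$ for some $\theta\in(0,1)$. So by \eqref{eq:osc} and (C),
\[
\eps(r):=\sup_{J,\,s}\av{b^p}_{(s,s+\tau)}\to0\qquad\text{as }r\downarrow0,
\]
where $J$ runs over the cubes of side $r$. By Jensen's inequality and Fubini's theorem, the operator $bP_\tau$ has norm at most $\eps(r)^{1/p}$ on $L^p(\R)$. By (W1) it is bounded on $L^p(v^{1+\eps'})$ for some $\eps'>0$, uniformly in $r$. By Stein--Weiss interpolation its norm on $L^p(v)$ tends to zero as $r\downarrow0$. The same is true on $L^p(-\infty,T,v)$, since $P_\tau$ uses only the past. Finally,
\[
|y|\le P_\tau(|y|+\tau|y'|)\le P_\tau\big((1+K)|y|+\tau|g|\big).
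\]
Hence $\|by\|_T\le o(1)(\|y\|_T+\tau\|g\|_T)$, and \eqref{eq:packet} gives (ii) for small $r$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)$\Rightarrow$(iii)}]
Let $\tau=|\xi|^{-2m}$ and $\kappa=1/(2C)$, with $C$ from (ii). Then
\[
\|y\|_T\le2C\tau\|y'+(A_J(\cdot,\xi)-\kappa/\tau)y\|_T.
\]
Fix $s\le t$ and a unit vector $y_0$. Put $I=(s-\tau,s)$, $T=t+\tau$ and
\[
z(t')=e^{\kappa(t'-s)/\tau}V_{J,\xi}(t',s)y_0,\qquad y(t')=z(t')\int_{-\infty}^{t'}\sigma\one_I.
\]
Then $y'+(A_J-\kappa/\tau)y=\sigma\one_Iz$, and $|z|\le e^{K+\kappa}$ on $I$. On $(t,t+\tau)$ we have $|y|\ge e^{-K}|z(t)|\int_I\sigma$. Therefore
\[
|z(t)|\Big(\int_I\sigma\Big)\Big(\int_t^{t+\tau}v\Big)^{1/p}\le2Ce^{2K+\kappa}\tau\Big(\int_I\sigma\Big)^{1/p},
\]
which is \eqref{eq:par}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(2) Taking $t=s$ in \eqref{eq:par} shows that $v\in A^-_{p,\loc}$ is necessary. Conversely, for such $v$, Lemma \ref{lem:shift} and \eqref{eq:lin} give $\nu_\tau(t,s)\le Ce^{\mu(t-s+2\tau)}(1+(t-s)/\tau)$. For small $\tau$ this is absorbed by the decay of $V_{J,\xi}$.

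(1) Sufficiency follows from (2). If $v\in A_p$, then H\"older's inequality gives
\[
1\le\nu_\tau(t,s)\av{v}_{(s-\tau,s)}^{1/p}\av{\sigma}_{(t,t+\tau)}^{1/p'}\le C\nu_\tau(t,s)\big(2+(t-s)/\tau\big).
\]
So \eqref{eq:par} implies parabolicity, with $\kappa/2$ in place of $\kappa$.
\end{proof}

\begin{proposition}\label{prop:heat}
Let $w$ be a locally integrable weight such that $w_*=w^{1-q'}$ satisfies $\int e^{-b|x|}w_*\,dx<\infty$ for some $b$. If $-\Delta$ has maximal regularity with $k=0$ and $v=1$, then $w\in A_{q,\loc}$.
\end{proposition}
\begin{proof}
Let $J$ be a cube of small side $r$, let $\lambda=r^{-2}$, and let $f=w_*\one_{(0,r^2)\times J}$. The solution $u$ vanishes for $t<0$ by Lemma \ref{lem:causal}, and $e^{-b|x|}u$ is integrable on bounded time intervals. By Tychonoff's uniqueness theorem, $u$ is given by the Gaussian kernel. Hence $\lambda u\ge c\av{w_*}_J$ on $(r^2,2r^2)\times J$, and \eqref{eq:MR} gives $\av{w_*}_Jw(J)^{1/q}\le Cw_*(J)^{1/q}$. This is the $A_q$-condition on $J$.
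\end{proof}

\subsection{The initial value problem}

\begin{corollary}
Assume (C), let $w\in A_{q,\loc}$, and let $A$ be $(p,v)$-parabolic. Let $T\in(0,\infty)$ and $f_\alpha\in L^p(0,T,v;X_0)$ for $|\alpha|\le k$. Then exactly one $u\in L^p(0,T,v;X_1)$ solves $u'+Au=\sum D^\alpha f_\alpha$ with zero initial value, in the sense that the extensions by zero satisfy the equation on $(-\infty,T)\times\R^d$. Moreover,
\[
\|u\|_{L^p(0,T,v;X_1)}\le C_T\sum_{|\alpha|\le k}\|f_\alpha\|_{L^p(0,T,v;X_0)}.
\]
\end{corollary}
\begin{proof}
Multiplication by $e^{-\lambda t}$ turns the equation into \eqref{eq:pde}. Existence and the estimate follow from Theorem \ref{thm:main} and Lemma \ref{lem:causal}. Suppose $f=0$, and let $T'<T$. Take a smooth function $\chi$ of time that equals $1$ for $t\le T'$ and vanishes near $[T,\infty)$. Then $\cL_\lambda(\chi e^{-\lambda t}u)=\chi'e^{-\lambda t}u$ vanishes for $t<T'$. By Lemma \ref{lem:causal}, so does $u$.
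\end{proof}

\end{document}
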